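\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\bE}{\mathbb E}

\title{Near-certain transport on fluctuating quantum graphs at every hopping strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A probe that hops along quantum-fluctuating edges disturbs the graph that carries it, and lower bounds on its arrival probability must control this disturbance. Wang recently proved an unconditional bound of $5/8$ for one square-lattice Rokhsar--Kivelson parent, in which fewer than one edge in $15000$ is closed. We prove that the arrival probability can be brought arbitrarily close to one for every translation-invariant finite-range parent of this type with a uniform local gap, in every dimension and at every hopping strength. The open edges need not percolate. After time $T$, a source and a receiver of radius $T^{1/2+\delta}$ give a failure probability smaller than every inverse power of $T$. At any fixed accuracy, a receiver of bounded size suffices. The main step is a nonperturbative bound on the essential spectrum, which yields an isolated branch of finite effective mass. For Wang's model we also prove the explicit bound $0.99$ without a ramp, at all times $T\ge7000$, in boxes of half-side $3T$. The earlier certificate used a time of $3.9\times10^9$ and a half-side of $4.7\times10^{12}$. For parents joined to independent edges by a gapped path, including Wang's, near-certain transport can start from a product state of the edges.
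\end{abstract}

\section{Introduction}
When the edges of a graph are quantum variables, as in Quantum Graphity \cite{graphity}, a moving particle becomes entangled with the adjacency that lets it move. Lieb--Robinson bounds \cite{lr} cap its speed but leave open whether it travels at all. Wang \cite{wang} gave a positive answer for one generalized Rokhsar--Kivelson (RK) parent \cite{rk} on the edges of the square lattice. Given the graph ground state, a wave packet and a slow hopping ramp, the probe reaches a receiver with probability at least $5/8$, with no postselection. The receiver's diameter is proportional to the travel time.

That proof isolates a probe branch by comparison with the undisturbed graph. In dimension $d$, with hopping strength $J$, open-edge density $p$ and graph gap $g$, the comparison needs
\begin{equation}
 2dJ(1-p)<g.\label{eq:small}
\end{equation}
It succeeds in \cite{wang} because $1-p<1/15000$. When \eqref{eq:small} fails, the probe can gain more than the gap by opening edges around itself, and it might be trapped by its own deformation. Wang lists three directions for further work: other parents, better constants, and preparation of the graph state. We address all three, and remove \eqref{eq:small} entirely.

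The closest nonperturbative results concern polarons in a \emph{free} Bose field. There, a formula for the essential spectrum and a Perron--Frobenius argument give an isolated branch at every coupling \cite{spohn,lowen,moller}. We follow that outline, but our environment interacts and has no Fock-space structure. For interacting spin systems, isolated branches have been constructed at weak coupling \cite{yarotsky}, and they are an assumption in the scattering theory of \cite{bdn}. We locate the essential spectrum by a compactness argument in the spirit of Lions \cite{lions}. It uses the lower semicontinuity of the energy as a function of the measure $|\psi|^2\mu$, a property familiar from Donsker and Varadhan \cite{dv}. The model, its bulk representation, the momentum fibers and the use of a ramp are taken from \cite{wang}.

The paper makes three claims. First, every locally gapped parent supports an isolated branch of finite mass at every $J$, and hence transport with probability tending to one. Second, in Wang's model the ramp is unnecessary and the bound $0.99$ holds with far smaller resources. Third, the many-body adiabatic theorem of \cite{bdf} supplies the graph state in a time negligible compared with the flight.

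\section{Model, protocol and principal results}\label{sec:model}
Let $\cE$ be the set of nearest-neighbor edges of $\mathbb Z^d$, and let $\cE_L$ consist of those with both ends in $[-L,L]^d$. Each edge holds a qubit with occupation $n_e\in\{0,1\}$. The distance between two edges is the sup-norm distance of their midpoints.

A \emph{potential} is a translation-invariant family of real numbers $\Phi_Y$ indexed by finite nonempty sets $Y\subset\cE$. Write $e\sim f$, and call the edges neighbors, if $e\ne f$ and both lie in a set with $\Phi_Y\ne0$. We assume finite range: neighbors are within an integer distance $\rho\ge1$. Let $\Delta$ be the largest number of neighbors of an edge. With $n^Y=\prod_{e\in Y}n_e$, set
\begin{align}
 \mu_L(n)&=Z_L^{-1}\exp\sum_{Y\subset\cE_L}\Phi_Yn^Y,&
 |\Omega_L\rangle&=\sum_n\sqrt{\mu_L(n)}\,|n\rangle,\\
 h_e&=\frac1{1+o_e}\begin{pmatrix}o_e&-\sqrt{o_e}\\-\sqrt{o_e}&1\end{pmatrix}_e,&
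 o_e&=\exp\sum_{Y\ni e}\Phi_Yn^{Y\setminus e}.
\end{align}
For finite $A\subset\cE$ put $H_A=\sum_{e\in A}h_e$. In a box, occupations outside $\cE_L$ are set to zero, and $\Omega_L$ is then the unique ground state of $H_{\cE_L}$. Our hypothesis concerns the graph alone.
\begin{quote}
\textbf{(G)} There is $g>0$ such that, for every finite $A$ and all values of the occupations outside $A$, the operator $H_A$ has no spectrum in $(0,g)$.
\end{quote}
Condition (G) holds for independent edges of any density $0<p<1$, with $g=1$. It also follows from the Dobrushin--Shlosman mixing condition \cite{sz}. \emph{Wang's parent} has $d=2$ and $\Phi_Y=\log4$ when $Y$ is one edge or two edges with a common vertex, all other $\Phi_Y$ being zero. It satisfies (G), as we check in Section~\ref{sec:bulk}.

One probe, with position $X$, moves in the box under
\begin{equation}
 H(u)=H_{\cE_L}+s(u)JK_{\cE_L},\qquad
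 K_A=-\sum_{e=xy\in A}n_e\bigl(|x\rangle\langle y|+|y\rangle\langle x|\bigr),
 \qquad 0\le u\le T.
\end{equation}
The initial state is $\Omega_L\otimes\phi$. We write $P_L(\cdot)$ for the distribution of $X$ at time $T$, with the graph traced out. Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. The \emph{smooth ramp} is $s(u)=\theta(u/\tau)$. The \emph{linear ramp}, used in \cite{wang} with $J=1$, is $s(u)=\min\{u/\tau,1\}$.

\begin{theorem}[Near-certain arrival at every hopping strength]\label{thm:main}
Let $d\ge1$ and $J>0$, and assume \textup{(G)}. There are $v_*>0$ and $C_*<\infty$ such that the following holds for every $v\in\mathbb R^d$ with $|v|\le v_*$.
\begin{enumerate}
\item[(i)] Use the smooth ramp, and let $\tau\ge1$ and $T,R,r$ satisfy
\begin{equation}
 \tau^2\le R\le T,\qquad r\ge\tau^2,\qquad Rr\ge\tau^2T.\label{eq:sizes}
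\end{equation}
There is a unit vector $\phi$ supported in $|x|\le R$ such that, for all $L\ge C_*T$ and all $N\ge1$,
\begin{equation}
 \boxed{P_L(|X-vT|\le r)\ge1-C_N\tau^{-N}.}\label{eq:main}
\end{equation}
The constants $C_N$ do not depend on $\tau,T,R,r,L$. For the linear ramp the same statement holds with $N=2$.
\item[(ii)] With no ramp ($s\equiv1$) and the single-site input $\phi=\delta_0$,
\[
 \liminf_{T\to\infty}\ \inf_{L\ge C_*T}P_L(|X-vT|\le\eta T)>0\qquad\text{for every }\eta>0.
\]
\end{enumerate}
For Wang's parent with $J=1$ one may take $v_*=1$.
\end{theorem}

Three choices illustrate \eqref{eq:sizes}.
\begin{itemize}
\item For $0<\delta<1/2$, take $\tau=T^\delta$ and $R=r=T^{1/2+\delta}$. The failure probability decays faster than every inverse power of $T$.
\item For fixed $\tau$ and small $\eta$, take $R=\eta T$ and $r=\tau^2/\eta$. The receiver does not grow with the distance traveled.
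\item In Wang's model take the linear ramp, $v=(1/5,0)$, $R=20\tau^2$ and $r=T/20$. For large $T$ the ball lies inside the receiver rectangle of \cite{wang}. Thus, in that setting, $5/8$ can be replaced by any number below one.
\end{itemize}

\begin{theorem}[Explicit arrival without a ramp]\label{thm:explicit}
Take Wang's parent, $s\equiv1$, any $J\in[0.98,1.02]$, and
\begin{equation}
 \phi(x)=\frac{e^{i\pi x_1/6}}{225}\cos^2\frac{\pi x_1}{600}\,\cos^2\frac{\pi x_2}{600}\;\mathbf1_{|x|_\infty\le300}.\label{eq:input}
\end{equation}
For every $T\ge7000$ and every $L\ge3T$,
\begin{equation}
 \boxed{P_L\bigl(|X-(T,0)|\le T/2\bigr)\ge0.99.}
\end{equation}
\end{theorem}

Table~\ref{tab} compares the two explicit certificates. Sections~\ref{sec:bulk}--\ref{sec:packet} establish both theorems on the infinite lattice, and Section~\ref{sec:finite} transfers them to boxes. Section~\ref{sec:product} treats preparation of $\Omega_L$.

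\begin{table}[t]
\centering\begin{tabular}{lrr}\toprule
Quantity & Wang \cite{wang} & Theorem~\ref{thm:explicit}\\\midrule
Arrival probability & $0.625$ & $0.99$\\
Certified velocity interval & $(0.04,\,0.3)$ & $[0.97,\,1.03]$\\
Source half-width & $1.2\times10^7$ & $300$\\
Ramp time & $6.3\times10^6$ & $0$\\
Total time & $3.9\times10^9$ & $7000$\\
Box half-side & $4.7\times10^{12}$ & $21000$\\\bottomrule
\end{tabular}
\caption{Sufficient resources for the same parent at $J=1$. In each case the distance from the origin to the receiver is about ten source half-widths.}\label{tab}
\end{table}

\section{Bulk graph state and gaps}\label{sec:bulk}
Let $\bE_A$ average a function over the occupations in $A$, with their Gibbs law given the occupations outside $A$. Dividing amplitudes by $\sqrt{\mu_L}$ identifies the edge Hilbert space with $L^2(\mu_L)$. Then $\Omega_L$ becomes the constant $1$ and $h_e$ becomes $1-\bE_e$. Condition (G) reads
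\begin{equation}
 H_A\ge g(1-\bE_A).\label{eq:G}
\end{equation}
The projections $h_e$ and $h_f$ commute unless $e\sim f$, and $h_e$ commutes with $n_f$ for $f\ne e$.

Let $c\le1$ bound the absolute correlation coefficient of $n_e$ and $n_f$, for $e\sim f$, conditional on any values of all other edges. Then
\begin{equation}
 \{h_e,h_f\}\ge-c(h_e+h_f),\qquad \pm i[h_e,h_f]\le c(h_e+h_f).\label{eq:pair}
\end{equation}
The first inequality is the two-projection estimate of \cite{fnw}. To verify both, fix the other edges and let $c'$ be the absolute correlation. The projections agree on the orthogonal complement of the plane spanned by the centered $n_e$ and $n_f$. On that plane, in a suitable basis, they are $\frac12(1+c'\sigma_z\pm\sqrt{1-c'^2}\,\sigma_x)$. Their sum is $S=1+c'\sigma_z$, their anticommutator is $S^2-S$, and $i[h_e,h_f]=c'\sqrt{1-c'^2}\,\sigma_y$. This gives \eqref{eq:pair}.

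Summing the first inequality yields $H_A^2\ge(1-\Delta c)H_A$, so (G) holds whenever $\Delta c<1$. Consider Wang's parent with the pair weight $4$ replaced by $b\in[1,4]$. The conditional weights of a pair are $1,y,y',byy'$ with $y,y'\ge4$, and
\begin{equation}
 c'=\frac{(b-1)\sqrt{yy'}}{\sqrt{(1+y)(1+by)(1+y')(1+by')}}
 \le\frac{4(b-1)}{5(1+4b)}\le\frac{12}{85}.\label{eq:path}
\end{equation}
Since $\Delta\le6$, all these parents satisfy (G) with $g=13/85$, the constant used in \cite{wang}.

It is well known that a uniform gap implies spatial mixing; compare \cite{sz}. Appendix~\ref{app:mix} proves the form we need.

\begin{lemma}\label{lem:mix}
Assume \textup{(G)}. There are $C,m>0$ such that, if $B\subset A$ are finite and $0\le F\le1$ depends only on the edges of $B$, then
\[
 \sup\bE_AF-\inf\bE_AF\le C|B|^2e^{-m\operatorname{dist}(B,A^c)}.
\]
\end{lemma}

Hence the Gibbs measure $\mu$ is unique and translation invariant. Moreover $\bE_AF\to\mu(F)$ uniformly as $A\uparrow\cE$, for every local function $F$.

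On $L^2(\mu)$ put $\Omega=1$. Let $n^e$ be $n$ with edge $e$ flipped, and write $\psi^e(n)=\psi(n^e)$. Define $H_G$ by the form
\begin{equation}
 \mathcal D(\psi)=\sum_e\norm{h_e\psi}^2=\sum_e\int b_e|\psi^e-\psi|^2d\mu,\qquad b_e=\frac{o_e}{(1+o_e)^2},\label{eq:form}
\end{equation}
on the set of all $\psi$ for which the sum is finite. This form is closed, being an increasing limit of bounded forms. Local functions lie in the operator domain, and $H_G$ acts on them as $\sum_eh_e$.

For finite $B$, let $\Pi_B$ be the conditional expectation given the occupations $n_B$ \emph{inside} $B$. It has finite rank. For $A\supset B$, on the event $n_B=\sigma$,
\begin{equation}
 \bE_{A\setminus B}F=\frac{\bE_A(F\mathbf1_{n_B=\sigma})}{\bE_A\mathbf1_{n_B=\sigma}},\qquad
 \bE_A\mathbf1_{n_B=\sigma}\ge p_0^{|B|},\label{eq:ratio}
\end{equation}
where $p_0>0$ is the smallest one-edge conditional probability. Thus $\bE_{A\setminus B}\to\Pi_B$ on local functions, and so strongly. Applying \eqref{eq:G} to $A\setminus B$ and letting $A\uparrow\cE$ gives
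\begin{equation}
 \sum_{e\notin B}\norm{h_e\psi}^2\ge g\norm{(1-\Pi_B)\psi}^2.\label{eq:outside}
\end{equation}
For $B=\emptyset$ this is the bulk gap. For Wang's parent the bulk gap is much larger than $13/85$.

\begin{lemma}\label{lem:gap}
For Wang's parent, $H_G\ge\frac78(1-|\Omega\rangle\langle\Omega|)$ and $q:=\mu(n_e=0)<1/15000$.
\end{lemma}

The proof is in Appendix~\ref{app:gap}. The bound on $q$ was obtained in \cite{wang} by computer enumeration; the appendix gives a short hand calculation.

\section{A dispersive branch at every hopping strength}\label{sec:band}
Let $U_x$ be the unitary translation of $L^2(\mu)$ with $U_xn_eU_{-x}=n_{e+x}$. For $\Psi\in\ell^2(\mathbb Z^d;L^2(\mu))$ define $\widehat\Psi(k)=\sum_xe^{-ik\cdot x}U_{-x}\Psi(x)$, with normalized measure on the momentum torus. Then $X$ acts as $i\nabla_k$, and the Hamiltonian has fibers
\begin{equation}
 H_J(k)=H_G+JK(k),\qquad K(k)=-\sum_ae^{ik\cdot a}V_a,\qquad V_a=n_{0a}U_a.
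\end{equation}
Here $a$ runs over the $2d$ lattice unit vectors, and $V_a^*=V_{-a}$. Write $\mathcal Q_k$ for the quadratic form of $H_J(k)$ and $E_J(k)$ for the bottom of its spectrum. By \eqref{eq:form}, $\mathcal Q_k(\psi)\ge\mathcal Q_0(|\psi|)$, so $E_J(k)\ge E_J(0)$.

\begin{theorem}[Threshold of the essential spectrum]\label{thm:hvz}
Assume \textup{(G)}. For all $J\ge0$ and all $k$,
\begin{equation}
 \inf\sigma_{\rm ess}(H_J(k))\ge E_J(0)+g.
\end{equation}
\end{theorem}

The elementary bound behind \eqref{eq:small} has $-2dJ$ in place of $E_J(0)$. To improve it, we show that a weakly vanishing sequence spends energy $g$ arbitrarily far from the probe, while its local limit is still a normalized state.

\begin{proof}
Let $z\in\sigma_{\rm ess}(H_J(k))$. By Weyl's criterion there are unit vectors $\psi_j\rightharpoonup0$ with $\mathcal Q_k(\psi_j)\to z$. Since $\norm{K(k)}\le2d$, the energies $\mathcal D(\psi_j)$ are bounded. The configuration space is compact. After passing to a subsequence,
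\[
 \norm{h_e\psi_j}^2\to\epsilon_e\quad\text{for every }e,\qquad
 \nu_j:=|\psi_j|^2\mu\to\nu\quad\text{on every local event},
\]
where $\nu$ is a probability measure. Fatou's lemma gives $\sum_e\epsilon_e<\infty$.

\emph{Step 1: energy at infinity.} For finite $B$ we have $\Pi_B\psi_j\to0$, because $\Pi_B$ has finite rank. By \eqref{eq:outside}, $\liminf_j\mathcal D(\psi_j)\ge g+\sum_{e\in B}\epsilon_e$. Since $B$ is arbitrary,
\begin{equation}
 \liminf_j\mathcal D(\psi_j)\ge g+\sum_e\epsilon_e.\label{eq:step1}
\end{equation}

\emph{Step 2: the limit has a density.} Let $F$ be a local event and let $B\subset A$ be finite. Splitting $\psi_j$ with $\bE_{A\setminus B}$ and using \eqref{eq:G},
\begin{align*}
 \nu_j(F)^{1/2}&\le\norm{(1-\bE_{A\setminus B})\psi_j}+\norm{\mathbf1_F\bE_{A\setminus B}\psi_j}\\
 &\le\Bigl(g^{-1}\sum_{e\in A\setminus B}\norm{h_e\psi_j}^2\Bigr)^{1/2}+\bigl(\sup\bE_{A\setminus B}\mathbf1_F\bigr)^{1/2}.
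\end{align*}
By \eqref{eq:ratio}, the supremum is at most $p_0^{-|B|}\sup\bE_A\mathbf1_F$. Let first $j\to\infty$ and then $A\uparrow\cE$. Lemma~\ref{lem:mix} gives
\[
 \nu(F)^{1/2}\le\Bigl(g^{-1}\sum_{e\notin B}\epsilon_e\Bigr)^{1/2}+p_0^{-|B|/2}\mu(F)^{1/2}.
\]
Approximation in $(\mu+\nu)$-measure extends this to all Borel sets. If $\mu(F)=0$, letting $B\uparrow\cE$ shows that $\nu(F)=0$. Hence $\nu=\varphi^2\mu$ for a unit vector $\varphi\ge0$.

\emph{Step 3: the limit costs no more energy.} For $\psi\in L^2(\mu)$ put $[\psi]_B=(\Pi_B|\psi|^2)^{1/2}$. For fixed $B$, $[\psi_j]_B\to[\varphi]_B$ in $L^2$. Also $[\varphi]_B\to\varphi$ in $L^2$ as $B\uparrow\cE$, by martingale convergence and $|\sqrt x-\sqrt y|^2\le|x-y|$.

Suppose $B$ contains $e$ and its neighbors. The conditional law of the exterior given $n_B$ then does not depend on $n_e$. The reverse triangle inequality in $L^2$ of that law gives
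\[
 \bigl|[\psi]_B^e-[\psi]_B\bigr|^2\le\Pi_B|\psi^e-\psi|^2.
\]
Since $b_e$ depends only on $n_B$, it follows that $\norm{h_e[\psi]_B}\le\norm{h_e\psi}$.

Suppose next that $B$ contains the edge $0a$. The conditional Cauchy--Schwarz inequality and $\Pi_BU_a=U_a\Pi_{B-a}$ give
\[
 |\ip\psi{V_a\psi}|\le\ip{[\psi]_B}{V_a[\psi]_{B-a}}.
\]
Apply both inequalities to $\psi_j$, let $j\to\infty$, and then let $B\uparrow\cE$. We obtain
\begin{equation}
 \norm{h_e\varphi}^2\le\epsilon_e,\qquad
 \limsup_j|\ip{\psi_j}{V_a\psi_j}|\le\ip\varphi{V_a\varphi}.\label{eq:step3}
\end{equation}
In particular $\varphi$ lies in the form domain. Combining \eqref{eq:step1} and \eqref{eq:step3},
\[
 z\ge g+\mathcal D(\varphi)-J\sum_a\ip\varphi{V_a\varphi}=g+\mathcal Q_0(\varphi)\ge g+E_J(0).\qedhere
\]
\end{proof}

An isolated branch could still be degenerate or flat. Positivity excludes both.

\begin{proposition}[Isolated branch of finite mass]\label{prop:branch}
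Assume \textup{(G)} and $J>0$. There are an open ball $\cU$ centered at $k=0$ and $v_*>0$ such that:
\begin{enumerate}
\item[(a)] for $k\in\cU$ and $0\le J'\le J$, $E_{J'}(k)$ is a simple eigenvalue, separated from the rest of the spectrum by a uniform gap;
\item[(b)] for $k\in\cU$, the ground vector of $H_J(k)$ is not orthogonal to $\Omega$;
\item[(c)] $\nabla^2E_J(0)$ is positive definite, and $\nabla E_J(\cU)$ contains $\{|v|\le v_*\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the Perron--Frobenius theorem in the following form \cite[Section XIII.12]{rs}. Suppose $e^{-tH}$ preserves positivity and $\inf\sigma(H)$ is an eigenvalue. Then that eigenvalue is simple with a strictly positive eigenvector if and only if $e^{-tH}$ improves positivity for all $t>0$.

The semigroup $e^{-tH_G}$ preserves positivity, because $\mathcal D(|\psi|)\le\mathcal D(\psi)$ (the Beurling--Deny criterion). Its ground vector $\Omega=1$ is simple, so it improves positivity. Each $V_a$ preserves positivity. The Dyson series therefore gives $e^{-tH_{J'}(0)}F\ge e^{-tH_G}F$ for $F\ge0$. By Theorem~\ref{thm:hvz}, $E_{J'}(0)$ is an isolated eigenvalue. It is thus simple, with a strictly positive eigenvector.

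The two lowest min--max values are continuous in $(J',k)$. Compactness of $[0,J]$ gives (a) on a small ball. There the eigenvalue and its projection are analytic in $(J',k)$ \cite[Section XII.2]{rs}. Statement (b) holds at $k=0$, and hence on a smaller ball.

For (c), abbreviate $E=E_J$, and let $\psi>0$ be the normalized ground vector at $k=0$. Since $0$ is a minimum, $\nabla E(0)=0$. Fix a unit vector $u\in\mathbb R^d$. The operator $H_J(0)$ is real and $\partial_uH_J(0)$ is purely imaginary. The first-order correction to $\psi$ is therefore $i\psi_1$ with $\psi_1$ real. For $\Psi_t=\psi+it\psi_1$, second-order perturbation theory gives
\begin{equation}
 \mathcal Q_{tu}(\Psi_t)-E(0)\norm{\Psi_t}^2=\tfrac12t^2\partial_u^2E(0)+O(t^3).\label{eq:second}
\end{equation}
Write $\Psi_t=|\Psi_t|e^{i\alpha}$, where $\alpha=\arctan(t\chi)$ and $\chi=\psi_1/\psi$. Since $\mathcal Q_0(|\Psi_t|)\ge E(0)\norm{\Psi_t}^2$, the left side of \eqref{eq:second} is at least
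\begin{align*}
 \mathcal Q_{tu}(\Psi_t)-\mathcal Q_0(|\Psi_t|)
 ={}&2\sum_e\int b_e|\Psi_t||\Psi_t^e|\bigl(1-\cos(\alpha^e-\alpha)\bigr)d\mu\\
 &+J\sum_a\int n_{0a}|\Psi_t||U_a\Psi_t|\bigl(1-\cos(tu\cdot a+U_a\alpha-\alpha)\bigr)d\mu.
\end{align*}
All integrands are nonnegative. Divide by $t^2$ and apply Fatou's lemma:
\begin{equation}
 \partial_u^2E(0)\ge2\sum_e\int b_e\psi\psi^e(\chi^e-\chi)^2d\mu
 +J\sum_a\int n_{0a}\psi\,(U_a\psi)\,(u\cdot a+U_a\chi-\chi)^2d\mu.\label{eq:mass}
\end{equation}
This parallels the variational formula for the diffusivity of a tagged particle \cite{spohnbook}.

If the first sum vanishes, then $\mathcal D(\arctan\chi)=0$, and the bulk gap forces $\chi$ to be constant. The second term then equals $J\sum_a(u\cdot a)^2\ip\psi{V_a\psi}$, which is positive. Hence $\partial_u^2E(0)>0$ in every case. The inverse function theorem completes (c).
\end{proof}

\paragraph{Constants for Wang's parent.}
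We now rerun the variational comparison of \cite{wang} with Lemma~\ref{lem:gap}. Let $0\le J\le1.02$ and $\cU=\{|k|<0.624\}$. Put $Q=1-|\Omega\rangle\langle\Omega|$ and
\[
 \kappa(k)=\ip\Omega{K(k)\Omega}=-2(1-q)(\cos k_1+\cos k_2),\qquad \beta(k)=QK(k)\Omega.
\]
We have $\norm{h_en_e}^2\le q$, and $h_e$ annihilates the function $n_f$ for $f\ne e$. The gap therefore gives, for unit $u$,
\[
 \norm\beta\le\sqrt{32q/7}\le0.0175,\qquad\norm{\partial_u\beta}\le\sqrt{16q/7}\le0.0124.
\]
Also $\norm{\partial_uK-\partial_u\kappa}\le4\sqrt2$ and $\norm{\partial_u^2K}\le2$.

On the range of $Q$ we have $QH_JQ\ge7/8-4J$, while $E_J\le J\kappa$. Since $4+\kappa\le4q+|k|^2<0.39$, the ground state is simple with gap at least $7/8-1.02\cdot0.39>\gamma:=0.477$. Its vector can be written $\psi=\Omega+\psi_\perp$, with $\psi_\perp=-J(QH_JQ-E_J)^{-1}\beta$. Thus
\begin{equation}
 \norm{\psi_\perp}\le J\norm\beta/\gamma\le0.0375.\label{eq:perp}
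\end{equation}
By the Hellmann--Feynman formula, $\partial_uE_J$ is the mean of $J\partial_uK$ in the state $\psi$. Consequently
\begin{align}
 |\partial_uE_J-J\partial_u\kappa|&\le J\bigl(2\norm{\partial_u\beta}\norm{\psi_\perp}+4\sqrt2\norm{\psi_\perp}^2\bigr)\le0.0091,\label{eq:vel}\\
 \norm{(J\partial_uK-\partial_uE_J)\psi}&\le J\norm{(\partial_uK-\partial_u\kappa)\psi}
 \le J\bigl(\norm{\partial_u\beta}+4\sqrt2\norm{\psi_\perp}\bigr)\le0.23.\notag
\end{align}
Differentiating the eigenvalue equation, and using the second-order perturbation formula, we get
\begin{equation}
 \norm{\partial_u\psi_\perp}\le0.23/\gamma\le0.49,\qquad
 |\partial_u^2E_J|\le2J+2(0.23)^2/\gamma\le2.27.\label{eq:hess}
\end{equation}
Finally, let $J=1$ and $|v|\le1$. On the circle $|k|=0.62$, the radial derivative of $E_1(k)-v\cdot k$ is at least $2(1-q)\sin0.62-1.0091>0$. The minimum over the disc is therefore interior, and there $\nabla E_1=v$. So Proposition~\ref{prop:branch} holds with $v_*=1$.

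\section{Inputs, ramp and bulk arrival}\label{sec:packet}
Let $\Psi_u$ be the bulk solution with $\Psi_0=\Omega\otimes\phi$, and let $P_\infty$ be the position distribution of $\Psi_T$. Since translations fix $\Omega$, we have $\widehat\Psi_0=\widehat\phi\,\Omega$. For any vector $\Xi$ and receiver $S$,
\begin{equation}
 P_\infty(X\notin S)^{1/2}\le\norm{\Psi_T-\Xi}+\norm{\mathbf1_{X\notin S}\,\Xi}.\label{eq:amp}
\end{equation}

\paragraph{Bulk form of Theorem~\ref{thm:main}(i).}
Choose $k_0\in\cU$ with $\nabla E_J(k_0)=v$, and a closed ball $\mathcal W\subset\cU$ around $k_0$. By Appendix~\ref{app:adia}, the fiber propagator $W_k(T)$ satisfies, uniformly on $\mathcal W$,
\begin{equation}
 \norm{W_k(T)\Omega-e^{-iTv\cdot k}e^{-i\Theta(k)}\psi^{N}_\tau(k)}\le C_N\tau^{-N}.\label{eq:adia}
\end{equation}
Here each $k$-derivative of $\psi^N_\tau$ is bounded uniformly in $\tau\ge1$, and
\[
 \Theta(k)=T\bigl(E_J(k)-v\cdot k\bigr)+\tau\int_0^1\bigl(E_{J\theta(y)}(k)-E_J(k)\bigr)dy.
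\]

Put $\ell_-=\min\{R,r\}/\tau$ and $\ell_+=\max\{R,r\}/\tau$. By \eqref{eq:sizes}, $\ell_+\ge\ell_-\ge\tau$ and $\ell_+\ell_-\ge T$. Fix a smooth bump $F_0$ supported in the unit ball, normalized so that
\[
 F(k)=\ell_-^{d/2}F_0\bigl(\ell_-(k-k_0)\bigr)
\]
is a unit vector. We may assume that $F$ is supported in $\mathcal W$, since for bounded $\tau$ the claim follows by enlarging $C_N$. On that support,
\[
 |\nabla\Theta|\le C(T/\ell_-+\tau)\le C'\ell_+,\qquad
 |\partial^\alpha\Theta|\le C_\alpha T\le C_\alpha\ell_+^{|\alpha|}\quad(|\alpha|\ge2).
\]
The Leibniz rule now gives
\begin{equation}
 \norm{\partial^\alpha F}\le C_\alpha\ell_-^{|\alpha|},\qquad
 \norm{\partial^\alpha(Fe^{\pm i\Theta})}\le C_\alpha\ell_+^{|\alpha|}.\label{eq:widths}
\end{equation}
The same bounds hold after multiplication by $\psi_\tau^N$. By Plancherel's theorem and Markov's inequality, a vector obeying such bounds with length $\ell$ has norm at most $C_N\tau^{-N}$ outside the ball of radius $\tau\ell$. A factor $e^{-iTv\cdot k}$ moves the center of that ball to $vT$, because $(i\nabla-vT)e^{-iTv\cdot k}=e^{-iTv\cdot k}\,i\nabla$.

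If $R\le r$, take $\widehat\phi=F$. The input then has length $\ell_-=R/\tau$, and the approximate output in \eqref{eq:adia} has length $\ell_+=r/\tau$. If $R>r$, take $\widehat\phi=Fe^{i\Theta}$, which cancels the dispersion in advance. The input has length $\ell_+=R/\tau$ and the output has length $\ell_-=r/\tau$.

In both cases, restricting $\phi$ to $|x|\le R$ and renormalizing changes it by at most $C_N\tau^{-N}$. So \eqref{eq:amp} gives \eqref{eq:main} for $P_\infty$. For the linear ramp, \eqref{eq:adia} holds with $N=1$ and $\theta(y)=y$, and squaring \eqref{eq:amp} gives the exponent $2$.

\paragraph{Bulk form of Theorem~\ref{thm:main}(ii).}
Let $P(k)$ be the ground projection of $H_J(k)$. Choose a smooth $F\ge0$, compactly supported in the part of $\cU$ where $|\nabla E_J-v|\le\eta/2$, such that $\widehat\Xi_0=FP\Omega$ is a unit vector. By Proposition~\ref{prop:branch}(b) this is possible, and
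\[
 \ip{\Xi_0}{\Psi_0}=\int F\norm{P\Omega}^2>0.
\]
The evolved vector is $\widehat\Xi_T=e^{-iTE_J}\widehat\Xi_0$. For even $N$, differentiation gives
\[
 \norm{|X-vT|^N\Xi_T}\le(\eta T/2)^N+O(T^{N-1}).
\]
Since $N$ is arbitrary, the norm of $\Xi_T$ outside $|x-vT|\le\eta T$ tends to zero. The overlap $\ip{\Xi_T}{\Psi_T}$ is constant in time. Therefore
\[
 \liminf_{T\to\infty}P_\infty(|X-vT|\le\eta T)\ge\ip{\Xi_0}{\Psi_0}^2>0.
\]

\paragraph{Bulk form of Theorem~\ref{thm:explicit}.}
Let $k_0=(\pi/6,0)$, $\xi=k-k_0$ and $v=\nabla E_J(k_0)$. Since $\nabla\kappa(k_0)=(1-q,0)$, inequality \eqref{eq:vel} gives $|v-(1,0)|\le0.03$. The transform $F=\widehat\phi$ of \eqref{eq:input} is real. With $D=\sum_j4\sin^2(\xi_j/2)$, Appendix~\ref{app:env} shows that
\begin{equation}
 \norm F=1,\quad\norm{D^{1/2}F}\le0.00857,\quad\norm{DF}\le1.28\times10^{-4},\quad\norm{\nabla F}\le120.1.\label{eq:env}
\end{equation}
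Put $\zeta=\max\{1-100D,0\}$. On its support $|\xi|\le1.001D^{1/2}\le0.1001$, so $k\in\cU$. We compare $\Psi_T$ with the exact solution
\[
 \widehat\Xi_T=e^{-iTE_J}\zeta F\,(\Omega+\psi_\perp).
\]
By unitarity, \eqref{eq:perp} and $1-\zeta\le100D$,
\begin{equation}
 \norm{\Psi_T-\Xi_T}^2=\norm{(1-\zeta)F}^2+\norm{\zeta F\psi_\perp}^2\le0.0128^2+0.0375^2<0.04^2.
\end{equation}
Next,
\[
 e^{iTE_J}(i\nabla-vT)\widehat\Xi_T
 =\bigl[i\nabla(\zeta F)+T(\nabla E_J-v)\zeta F\bigr](\Omega+\psi_\perp)+i\zeta F\nabla\psi_\perp.
\]
One term in the bracket is imaginary and the other is real, so their norms add in quadrature. Since $|\nabla D|\le2D^{1/2}$, we have $\norm{\nabla(\zeta F)}\le120.1+200\cdot0.00857\le122$. By \eqref{eq:hess},
\[
 \norm{(\nabla E_J-v)\zeta F}\le2.27\cdot1.001\cdot0.00857\le0.0195.
\]
Also $\norm{\Omega+\psi_\perp}\le1.001$ and $\norm{\nabla\psi_\perp}\le1$. For $T\ge7000$ it follows that
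\[
 T^{-1}\norm{|X-vT|\,\Xi_T}\le1.001\sqrt{(122/7000)^2+0.0195^2}+1/7000\le0.0264.
\]
Every point outside the receiver is farther than $0.47T$ from $vT$, and $0.0264/0.47<0.057$. By \eqref{eq:amp},
\begin{equation}
 P_\infty\bigl(|X-(T,0)|>T/2\bigr)\le(0.04+0.057)^2<0.0095.\label{eq:bulk99}
\end{equation}

\section{Finite boundaries}\label{sec:finite}
The graph starts in a state annihilated by every $h_e$, so any excitation must originate at the probe. We track these excitations with a weighted energy. This is much cheaper than an operator-norm light cone.

Let $\phi$ be supported in $|x|_\infty\le R$, and let $\ell\ge R$ be an integer. Put $B=\cE_\ell$, and let $B^+$ consist of $B$ and all its neighbors. Set $\lambda=\max\{2.1J,\ \Delta ce^\rho\}$.

\begin{lemma}\label{lem:box}
Suppose $B^+\subset\cE_L$ and $0\le s(u)\le1$. For every receiver $S$,
\begin{align}
 |P_L(S)-P_\infty(S)|\le{}&2T\Bigl[2d\sqrt{JT|B^+|}+(2d)^{3/2}J\Bigr]e^{(R+\lambda T-\ell)/2}\notag\\
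 &+\operatorname{TV}\bigl(\mu_L|_{B^+},\mu|_{B^+}\bigr).\label{eq:box}
\end{align}
\end{lemma}

\begin{proof}
Let $\Xi_u$ evolve from $1\otimes\phi$ under $H_B+s(u)JK_B$. It is a function of $x\in[-\ell,\ell]^d$ and $n_{B^+}$, and it is the same function for the measures $\mu$ and $\mu_L$. The evolution is unitary for each fixed configuration outside $B$. Hence $\bE_B\sum_{x\in S}|\Xi_T(x)|^2$ is a function of $n_{B^+}$ with values in $[0,1]$. Its averages under the two measures differ by at most the last term of \eqref{eq:box}.

It remains to compare $\Xi_T$ with the true solution. The following estimates hold for either measure. Put $\omega(y)=\sum_j2\cosh y_j$, so that $e^{|y|_\infty}\le\omega(y)\le2de^{|y|_\infty}$. Let $\omega_e$ be its value at the midpoint of $e$, and define
\[
 M(u)=\ip{\Xi_u}{\omega(X)\Xi_u},\qquad G(u)=\sum_{e\in B^+}\omega_e\norm{h_e\Xi_u}^2.
\]
For each weight $e^{\pm X_j}$, the Cauchy--Schwarz inequality along edges in direction $j$ gives
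\[
 |\langle i[K_B,e^{\pm X_j}]\rangle|\le4\sinh(1/2)\,\langle e^{\pm X_j}\rangle.
\]
Since $4\sinh(1/2)<2.1$, we have $M'\le\lambda M$, and so $M(u)\le2de^{R+\lambda u}$.

In $G'$, each unordered pair $e\sim f$ in $B^+$ contributes $\langle i[h_f,h_e]\rangle$ with a coefficient of modulus at most $\max\{\omega_e,\omega_f\}\le e^\rho\min\{\omega_e,\omega_f\}$. By \eqref{eq:pair}, these terms sum to at most $\Delta ce^\rho G$.

The only hopping term that fails to commute with $h_e$ is the one on $e=xy$ itself, and $\norm{[n_e,h_e]}\le1/2$. It contributes at most $\frac12J\omega_e(\norm{\Xi_u(x)}^2+\norm{\Xi_u(y)}^2)$. These terms sum to at most $d\sqrt e\,JM\le2dJM$. Since $G(0)=0$,
\[
 G'\le\lambda G+2dJM,\qquad G(u)\le4d^2Ju\,e^{R+\lambda u}.
\]

The omitted parent terms act on $\Xi_u$ as $\sum_{f\in B^+\setminus B}h_f$, and $\omega_f\ge e^\ell$ for these edges. The omitted hopping has norm at most $2dJ$ and sees only the values of $\Xi_u$ on $|x|_\infty=\ell$. Duhamel's formula and the Cauchy--Schwarz inequality give
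\[
 \norm{\Psi_T-\Xi_T}\le e^{-\ell/2}\int_0^T\Bigl(\sqrt{|B^+|G(u)}+2dJ\sqrt{M(u)}\Bigr)du.
\]
Probabilities in two unit vectors differ by at most their norm distance. Using this once for each measure proves \eqref{eq:box}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ell=\lceil(\lambda+2)T\rceil$ and $C_*=\lambda+\rho+5$. For $T\ge1$ and $L\ge C_*T$, the set $B^+$ is at distance at least $T$ from the complement of $\cE_L$. Since $R\le T$, Lemmas~\ref{lem:box} and \ref{lem:mix} give $|P_L(S)-P_\infty(S)|\le Ce^{-m'T}$ for some $m'>0$. In part (i) we have $T\ge\tau$, so this is at most $C_N\tau^{-N}$. Both parts now follow from Section~\ref{sec:packet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Here $\rho=1$, $\Delta c=72/85$ and $\lambda\le2.4$. Take $R=300$ and $\ell=\lceil11T/4\rceil$, so that $|B^+|\le64T^2$. For $T\ge7000$, the first term of \eqref{eq:box} is at most $70T^{5/2}e^{-0.15T}$.

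For the second term we use Dobrushin's comparison theorem \cite[Chapter 8]{georgii}, as in \cite{wang}. One neighbor changes a conditional probability by at most $1/5-1/17=12/85$, so the Dobrushin constant is at most $\alpha=72/85$. The total variation distance is then at most $|B^+|\alpha^{d_0}/(1-\alpha)$. Here $d_0$ is the number of neighbor steps from $B^+$ to the edges of $\cE_L$ that have exterior neighbors, and $d_0\ge L-\ell-1\ge T/5$. This gives the bound $420T^2(72/85)^{T/5}$.

The two terms sum to less than $10^{-4}$ for $T\ge7000$. Together with \eqref{eq:bulk99}, the failure probability is below $0.01$.
\end{proof}

\section{Starting from a product state}\label{sec:product}
Suppose $\Phi^{(y)}$, $0\le y\le1$, is a smooth path of potentials of common range that satisfy (G) with a common $g$. Suppose also that $\Phi^{(0)}$ has only one-edge terms and $\Phi^{(1)}=\Phi$. The ground state at $y=0$ is then a product state. By \eqref{eq:path}, raising the pair weight $b$ from $1$ to $4$ gives such a path for Wang's parent. It starts from $\bigotimes_e(|0\rangle+2|1\rangle)/\sqrt5$.

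Preparation of coherent Gibbs states along gapped parent paths was studied by Ge, Moln\'ar and Cirac \cite{gmc}. The version below uses only the parent terms themselves, and is an application of \cite{bdf}.

\begin{proposition}[Supply of the graph state]\label{prop:product}
Start the edges in the product ground state. With the hopping off, evolve for time $\tau_0\ge1$ under the parent of $\Phi^{(\theta(u/\tau_0))}$, and use the result in place of $\Omega_L$. For every $N$, each arrival probability changes by at most $C_NL^{d/2}\tau_0^{-N}$.
\end{proposition}

\begin{proof}
The main theorem of Bachmann, De Roeck and Fraas \cite[Section 2]{bdf} contains the following statement. Consider a smooth path of finite-range spin interactions whose derivatives are uniformly bounded and vanish at both ends. Assume that the ground state is unique and gapped, uniformly along the path and in the volume. After the path is traversed in time $\tau_0$, starting from the ground state, the expectation of any observable $O$ is within $C_N|\operatorname{supp}O|^2\norm O\tau_0^{-N}$ of its final ground-state value. The constant does not depend on the volume.

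To apply it, expand each $h_e$ as a polynomial in the neighboring occupations. The box Hamiltonian is then the sum of those terms of a volume-independent interaction that are supported in $\cE_L$. Let $\Gamma$ be the prepared vector. Taking $O=h_e$ and summing over $e$ gives
\[
 g\bigl(1-|\ip\Gamma{\Omega_L}|^2\bigr)\le\ip\Gamma{H_{\cE_L}\Gamma}\le C_{2N}|\cE_L|\tau_0^{-2N}.
\]
The trace distance between the two pure states is $(1-|\ip\Gamma{\Omega_L}|^2)^{1/2}$. The probe is unaffected during this stage, so the claim follows.
\end{proof}

With $L=\lceil C_*T\rceil$ and $\tau_0=\tau=T^\delta$, the whole protocol starts from unentangled edges and lasts for time $T+T^\delta$. Its failure probability is smaller than every inverse power of $T$.

\section{Discussion and scope}
For these parents, near-certain delivery follows from the local gap alone. No relation between the hopping strength, the gap and the edge density is needed. In particular, Theorem~\ref{thm:main} applies to independent edges far below the percolation threshold. A measurement of that graph state shows only finite clusters, and a probe on the measured, frozen graph would be confined. With coherent fluctuations the probe moves ballistically.

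Several limitations remain. For general parents, $v_*$ and $C_N$ are not explicit, and the input depends on the exact dispersion relation. We prove no converse to the condition on $Rr$. The constants in Proposition~\ref{prop:product} are also not explicit, so the numbers in Table~\ref{tab} assume a supplied graph state, as do those of \cite{wang}. The spectral proofs use the sign structure of the parent and of the hopping, and (G) excludes critical points and phase coexistence. The underlying lattice is prescribed, and there is only one probe.

\section*{Data and code availability}
No simulations or code were used. All numerical constants follow from the displayed arithmetic.

\appendix
\section{Mixing from the local gap}\label{app:mix}
We prove Lemma~\ref{lem:mix}. Fix an exterior configuration and work in $L^2$ of the conditional measure on $A$. Flipping an exterior edge $f$ multiplies that measure by a density $\varrho$ proportional to $o_f^{\pm1}$. This density is uniformly bounded and depends only on the neighbors of $f$. The flip changes $\bE_AF$ by $\operatorname{Cov}(F,\varrho)$.

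Put $\varrho_t=e^{-tH_A}\varrho$ and $G(t)=\sum_{e\in A}e^{\operatorname{dist}(e,f)}\norm{h_e\varrho_t}^2$. Then $G(0)\le C$ and
\[
 G'(t)=-\sum_{e,e'\in A}e^{\operatorname{dist}(e,f)}\ip{\varrho_t}{\{h_e,h_{e'}\}\varrho_t}\le C_1G(t),\qquad C_1=1+\Delta(1+e^\rho).
\]
Indeed, commuting projections have a nonnegative anticommutator, and \eqref{eq:pair} controls the other pairs. With $d_f=\operatorname{dist}(f,B)$,
\[
 |\operatorname{Cov}(F,\varrho)|
 =\Bigl|\operatorname{Cov}(F,\varrho_t)+\int_0^t\sum_{e\in B}\ip{h_eF}{h_e\varrho_{t'}}\,dt'\Bigr|
 \le Ce^{-gt}+C|B|\,t\,e^{(C_1t-d_f)/2}.
\]
The choice $t=d_f/(2C_1)$ bounds this by $C|B|e^{-2md_f}$ for some $m>0$. Only finitely many exterior edges affect $\bE_AF$, and we may flip them one at a time. The lemma follows from
\[
 \sum_{f\notin A}e^{-2md_f}\le C|B|e^{-m\operatorname{dist}(B,A^c)}.
\]

\section{Gap and occupation bound for Wang's parent}\label{app:gap}
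We prove Lemma~\ref{lem:gap} by combining a local-to-global argument of Knabe type \cite{knabe} with weighted path coupling \cite{bd}.

Take a finite set $A$ and fix all exterior edges to be open. For a vertex $x$, let $H_x$ be the sum of $h_e$ over the edges of $A$ at $x$. Each edge has two endpoints, and each neighboring pair shares exactly one. If $H_x^2\ge\frac{15}{16}H_x$ for all $x$, then
\begin{equation}
 H_A^2\ge H_A+\sum_x(H_x^2-H_x)\ge\tfrac78H_A.\label{eq:knabe}
\end{equation}

To bound the gap of $H_x$, freeze every edge that it does not update. Frozen edges at $x$ are open. If $i$ of the other three edges at $x$ are closed, an updated edge closes with probability at most $c_i$, where
\[
 (c_0,c_1,c_2,c_3)=(1/257,\ 1/65,\ 1/17,\ 1/5).
\]
Choose the weights $(m_0,m_1,m_2,m_3)=(9,10,12,15)$.

Let $F$ be a real eigenfunction of $H_x$ with eigenvalue $z>0$. Rescale it so that $|F(n)-F(n^e)|\le m_j$ whenever $e$ is an updated edge, $n_e=1$, and $n$ has $j$ closed edges at $x$, with equality somewhere. After a change of sign, fix $n,e$ with $F(n)-F(n^e)=m_j$. Then
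\[
 zm_j=\sum_f(m_j-\delta_f),\qquad\delta_f=\bE_fF(n)-\bE_fF(n^e),
\]
where $f$ runs over the updated edges. Clearly $\delta_e=0$.

For $f\ne e$, let $\alpha\le\alpha'$ be its closing probabilities in $n$ and $n^e$. Couple the two updates monotonically. If $f$ is open in $n$, then
\[
 \delta_f\le(1-\alpha')m_j+\alpha m_{j+1}+(\alpha'-\alpha)(m_j+m_{j+1})\le m_j+c_{j+1}m_{j+1}.
\]
If $f$ is closed in $n$, the same computation with $j-1$ in place of $j$ gives $\delta_f\le m_{j-1}+c_jm_j$. There are at most $3-j$ edges of the first kind and exactly $j$ of the second. Omitting terms with zero prefactor,
\[
 zm_j\ge m_j-(3-j)c_{j+1}m_{j+1}+j\bigl[(1-c_j)m_j-m_{j-1}\bigr].
\]
For $j=0,1,2,3$ the right side is at least $8.53$, $9.43$, $11.58$ and $15$, respectively. Each value exceeds $\frac{15}{16}m_j$. Hence $z\ge15/16$, and \eqref{eq:knabe} holds.

By Lemma~\ref{lem:mix}, letting $A\uparrow\cE$ gives $\mathcal D(F)\ge\frac78\operatorname{Var}_\mu F$ for local $F$. If $F$ depends on $l$ edges, counting supports gives $\norm{H_G^jF}\le\norm F\prod_{i<j}(l+6i)$. As observed in \cite{wang}, local functions are therefore analytic vectors, and they form a core by Nelson's theorem. The inequality extends to the whole form domain.

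For the bound on $q$, condition on everything except an edge $e$ and its six neighbors. The interaction is attractive, so by Holley's inequality \cite{holley} the closing probability of $e$ is largest when the exterior is closed. Given $n_e$, the two triples at the ends of $e$ are then independent. Each triple has total weight
\[
 1+12+192+4096=4301\quad(n_e=0),\qquad 1+48+3072+262144=265265\quad(n_e=1).
\]
Therefore $q\le4301^2/(4\cdot265265^2)<1/15000$.

\section{Envelope sums}\label{app:env}
Let $R=300$ and $f(x)=\sqrt{4/(3R)}\cos^2(\pi x/2R)\,\mathbf1_{|x|\le R}$. The input \eqref{eq:input} is $e^{i\pi x_1/6}f(x_1)f(x_2)$. Its transform is real because $f$ is even.

On $\mathbb Z/2R\mathbb Z$, the function $f$ is a constant of squared norm $2/3$ plus a multiple of $\cos(\pi x/R)$ of squared norm $1/3$. Put $\epsilon=4\sin^2(\pi/2R)\le1.1\times10^{-4}$. The periodic first and second differences of $f$ have squared norms $\epsilon/3$ and $\epsilon^2/3$. On $\mathbb Z$ the first value is unchanged, since $f(\pm R)=0$. The second can only decrease, because the entry $2f(R-1)$ at the seam splits into two entries $f(R-1)$. Thus
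\[
 \norm{D^{1/2}F}^2=2\epsilon/3,\qquad\norm{DF}\le2\epsilon/\sqrt3.
\]

The periodic second difference of $x^2$ on $-R<x\le R$ is $2-4R\,\mathbf1_{x=R}$. Summation by parts gives
\[
 \sum_{-R<x\le R}x^2\cos\frac{\pi jx}R=\frac{(-1)^jR}{\sin^2(\pi j/2R)},\qquad j=1,2.
\]
Using $\cos^4y=\frac38+\frac12\cos2y+\frac18\cos4y$, we find
\[
 \sum_xx^2f(x)^2=\frac{2R^2+1}6-\frac2{3\sin^2(\pi/2R)}+\frac1{6\sin^2(\pi/R)}\le30001-24317+1520<7210.
\]
So $\norm{\nabla F}^2<14420$. These estimates prove \eqref{eq:env}.

\section{Adiabatic expansion}\label{app:adia}
We derive \eqref{eq:adia} from the standard expansion (see \cite{nenciu}), keeping track of the dependence on $k$. For $y\in[0,1]$ put $\widetilde H(y)=H_{J\theta(y)}(k)-E_{J\theta(y)}(k)$, and let $\mathcal R(y)$ be its reduced resolvent at zero. Primes denote $y$-derivatives. Let $\psi_0(y)$ be the unit ground vector obtained from $\Omega$ by parallel transport, so that $\ip{\psi_0}{\psi_0'}=0$. By Proposition~\ref{prop:branch}(a), $\mathcal R$ and $\psi_0$ are smooth in $(y,k)\in[0,1]\times\mathcal W$.

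Define recursively
\[
 \psi_{j+1}=i\mathcal R\psi_j'+a_{j+1}\psi_0,\qquad
 a_{j+1}(y)=-\int_0^y\ip{\psi_0}{(i\mathcal R\psi_j')'}\,dy'.
\]
By induction, $\psi_j'\perp\psi_0$ and $\widetilde H\psi_{j+1}=i\psi_j'$. All these vectors lie in the domain of $H_G$ and are smooth in $(y,k)$. The sum $\psi=\sum_{j=0}^N\tau^{-j}\psi_j$ satisfies
\[
 i\psi'-\tau\widetilde H\psi=i\tau^{-N}\psi_N'.
\]
By Duhamel's formula, it stays within $C_N\tau^{-N}$ of the exact solution with the same initial value.

Near $y=0$ and $y=1$ the function $\theta$ is constant. By induction, each $\psi_j$ is a constant multiple of $\psi_0$ there. Hence $\psi(0)=\Omega$, and
\[
 \psi^N_\tau(k):=\psi(1)=\Bigl(1+\sum_{j=1}^N\tau^{-j}a_j(1)\Bigr)\psi_0(1)
\]
lies in the ground space of $H_J(k)$. Its $k$-derivatives are bounded uniformly in $\tau\ge1$. Restoring the dynamical phase and evolving for the remaining time $T-\tau$ gives \eqref{eq:adia}.

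For the linear ramp, use the same construction with $\theta(y)=y$ and $N=1$. At each endpoint $\psi$ differs from $\psi_0$ by $O(\tau^{-1})$. So \eqref{eq:adia} holds with $N=1$ and $\psi^1_\tau=\psi_0(1)$.

\end{document}
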